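\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dL}{\ensuremath{\mathsf{dL}}}
\newcommand{\folr}{\ensuremath{\mathrm{FOL}_{\R}}}
\newcommand{\eval}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dbox}[2]{[\alpha\mathbin{\&}#1]\,#2}
\newcommand{\ddia}[2]{\langle\alpha\mathbin{\&}#1\rangle\,#2}
\newcommand{\Tube}{\mathrm{Tube}}
\newcommand{\rn}[1]{\textup{\textsf{#1}}}
\newcommand{\rd}[1]{\ensuremath{\mathsf{#1}\langle\cdot\rangle}}
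\newcommand{\topic}[1]{\medskip\noindent\textbf{\emph{#1}}:}

\title{Completeness for Compact Initial Value Problems:\\ A Short Proof by Polynomial Tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of the theorem of Platzer and Qian that differential dynamic logic is effectively complete for convergence, bounded open safety, open liveness and existence properties of compact initial value problems. Each single solution is enclosed in a thin polynomial tube whose invariance follows from its first Lie derivative. The coefficients of the tube are left symbolic, and compactness makes one degree work for all initial values. Every true property then follows by a fixed derivation from one true sentence of real arithmetic. The argument needs neither computable analysis nor the completeness theorem for differential invariants. It also proves liveness without assuming that solutions exist on the whole time horizon.
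\end{abstract}

\section{Introduction}

A safety argument for a cyber-physical system has to cover every state in which the system may start. For continuous dynamics this leads to \emph{compact initial value problems} (IVPs), in which a polynomial differential equation is followed for a bounded time from an arbitrary point of a compact semialgebraic set. Differential dynamic logic \dL{} \cite{P08,P17,P18} expresses properties of such problems and has axioms for proving them. Platzer and Qian \cite{PQ} showed that these axioms prove all the true open properties.

Their proof approximates the entire flow, as a function of both initial value and time. It bounds the error by an invariant that involves an auxiliary exponential, and proves this invariant by the completeness theorem for differential invariants \cite{PT20}. It then bounds the exponential inside \dL{} and removes an assumed bound on the state. Computable analysis makes the construction effective.

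This article avoids these steps by treating one solution at a time. Around a single solution there is an arbitrarily thin tube $\norm{x-p(t)}<r(t)$, with univariate polynomials $p$ and $r$, whose radius grows faster than any solution inside it can move away from its centre. Such a tube also captures all solutions that start nearby. It does not have to be computed, because its existence in a given degree is a statement of real arithmetic, and a \dL{} proof may reason with its coefficients as unknown constants.

To state the results, let $f\in\Q[x]^n$ with $x=(x_1,\dots,x_n)$, let $t_0\le T$ be rational, and let $C(x)$ be a formula of real arithmetic (\folr) that defines a compact set $\eval{C}\subset\R^n$. Throughout,
\[
\alpha\;\equiv\;x'=f(x),\ t'=1 .
\]
Write $\varphi(a,\cdot)$ for the solution of $x'=f(x)$ with value $a$ at time $t_0$. The flow $\varphi$ is \emph{well-defined} if this solution exists on $[t_0,T]$ for every $a\in\eval C$. Let $O(x)$ be a \folr{} formula that defines an open set. The following statements are proved.

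\begin{enumerate}
\item \textbf{Completeness for convergence} (Theorem~\ref{thm:conv}): Suppose that the flow is well-defined and that definable functions $g_j$ converge to it uniformly on $\eval C\times[t_0,T]$. For each rational $\eps>0$ and all sufficiently large $j$, \dL{} proves
\[
C(x)\land x=x_0\land t=t_0\to\dbox{t\le T}{\norm{x-g_j(x_0,t)}^2<\eps^2}.
\]
Such a $j$ can be computed together with its proof.

\item \textbf{Completeness for open safety} (Theorem~\ref{thm:safe}): Suppose that $\eval O$ is bounded or that the flow is well-defined. If the following formula is valid, then it is provable:
\begin{equation}\label{eq:safe}
C(x)\land t=t_0\to\dbox{t\le T}{O(x)}.
\end{equation}

\item \textbf{Completeness for open liveness and existence} (Theorem~\ref{thm:live}): Each of the following formulas is provable if it is valid:
\begin{gather}
C(x)\land t=t_0\to\ddia{t\le T}{O(x)},\label{eq:live}\\
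C(x)\land t=t_0\to\langle\alpha\rangle\,t\ge T.\label{eq:exist}
\end{gather}
\end{enumerate}

Together these are the completeness theorem of \cite{PQ}, for the same axiomatization, except that \eqref{eq:live} is treated there only for well-defined flows. The proofs are produced directly and uniformly in the data: a degree $k$ is increased until an explicit \folr{} sentence becomes true, and that sentence is inserted into a fixed derivation.

\section{Related Work}

\noindent\textbf{\emph{Proof theory of compact IVPs}}: The theorem is due to Platzer and Qian \cite{PQ}, and several ingredients below have counterparts in their proof. They too approximate a derivative by a polynomial and integrate it, dominate an exponential by a polynomial, use the rule \rn{Enc} to gain a bound on the state, and obtain existence from boundedness through the axiom \rd{BDG} of Tan and Platzer \cite{TP21}. Here the first three are merged into one polynomial for one solution. No lemma proved in \cite{PQ} is used. That paper also derives further symbolic axioms, such as an intermediate value theorem. They are separate from the completeness theorem and are neither needed nor rederived here.

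Three later works extend the theorem. Abou El Wafa and Platzer \cite{AP26} prove completeness for robust reachability in hybrid systems, including unbounded time. They use an iterative axiomatization of differential equations and a transfinite induction on formulas. Platzer and Qian \cite{PQ26} treat safety without a positive initial margin by combining numerical approximation with subanalytic geometry. Qian and Platzer \cite{QP26} show that linear arithmetic suffices for linear equations, again by way of flow approximations, auxiliary exponentials and completeness for invariants. The present article simplifies the proof of the original theorem and does not claim these extensions.

\topic{Barrier certificates and funnels} A tube is a time-dependent barrier certificate in the sense of Prajna and Jadbabaie \cite{PJ04}. Converse theorems provide barrier certificates for robustly safe systems \cite{R18}, and for finite horizons they can be obtained by smoothing a value function \cite{LWWWX}. Tobenkin, Manchester and Tedrake \cite{TMT} use time-varying quadratic certificates around approximate trajectories, called funnels, as sufficient conditions for invariance. The inequality behind Lemma~\ref{lem:exists} is the classical estimate of an error by a defect \cite{W98}. No novelty is claimed for these notions. The contribution is the observation that the simplest funnels, with a compactness argument, already yield all the completeness statements.

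\topic{Templates} Solving for the unknown coefficients of an invariant is an established verification technique \cite{SSM08,GT08}. Here the coefficients remain existentially quantified and may depend on the initial value. This removes the need for rational approximation, for case distinctions over a finite cover, and for computability of the flow.

\section{Preliminaries}

\subsection{Differential Dynamic Logic}

Terms are polynomials with rational coefficients. Formulas extend \folr{} by the modalities $\dbox{Q}{P}$ and $\ddia{Q}{P}$, where the domain constraint $Q$ is omitted when it is $\mathit{true}$. Variables other than $x$ and $t$ are real parameters that stay constant along $\alpha$. A formula is \emph{valid} if it is true for all values of its variables.

Consider a state with $x=a$ and $t=t_0$, and the solutions $y:[t_0,\tau]\to\R^n$ of $x'=f(x)$ with $\tau\ge t_0$ and $y(t_0)=a$ for which $Q$ holds at every $(y(s),s)$. The formula $\dbox{Q}{P}$ is true if $P$ holds at $(y(\tau),\tau)$ for all such solutions, and $\ddia{Q}{P}$ is true if it does for some such solution. The \emph{Lie derivative} of a polynomial $e$ is
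\[
\dot e=\partial_te+\nabla_xe\cdot f(x).
\]

Provability refers to the sound calculus of \cite{P17,PT20,TP21}, which is the one studied in \cite{PQ}. Besides first-order reasoning it has the rule $\R$, which proves every valid sequent of real arithmetic. Validity of such sequents is decidable \cite{T51}. Appendix~\ref{app} states the eight standard principles for differential equations that are used below.

A function $g:\eval C\times[t_0,T]\to\R^n$ is \emph{definable} if its graph is defined by a \folr{} formula $G(x_0,t,z)$. It need not be continuous. The expression $\norm{x-g(x_0,t)}^2<\eps^2$ abbreviates $\exists z\,(G(x_0,t,z)\land\norm{x-z}^2<\eps^2)$. Norms are Euclidean.

\subsection{Classical Analysis}

The Weierstrass approximation theorem says that a continuous function on a compact subset of $\R^m$ is a uniform limit of polynomials. A polynomial vector field is Lipschitz on every ball. Its solutions are unique, and a solution whose maximal forward interval of existence is bounded is itself unbounded \cite{W98}. Only Corollary~\ref{cor:sw} uses the Weierstrass theorem for $m>1$, or cites the continuity of the flow \cite{W98}.

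\section{Polynomial Tubes}

This section defines tubes, constructs one around any given solution, and proves in \dL{} that solutions in a tube stay inside it and continue to exist.

\subsection{Tubes Around Solutions}

\begin{definition}[Tube]
Let $k\in\N$ and $\tau\ge t_0$. A real polynomial $v(x,t)$ of total degree at most $k$ is a \emph{tube of order $k$ on $[t_0,\tau]$} if
\[
\forall x\,\forall t\;\bigl(t_0\le t\le\tau\land v\ge0\;\to\;\dot v\ge0\land\norm x^2\le k\bigr).
\]
Its \emph{slice} at time $t$ is the open set $\{x: v(x,t)>0\}$.
\end{definition}

A tube of order $k$ is also a tube of every larger order.

\begin{example}
For $x'=x^2$ and $t_0=0$, let $v=(x-\frac9{10})(\frac{11}{10}+2t-x)$. If $0\le t\le\frac3{20}$ and $v\ge0$, then both factors are nonnegative, so $\frac9{10}\le x\le\frac75$ and $x^2\le2$. Hence
\[
\dot v=x^2\bigl(\tfrac{11}{10}+2t-x\bigr)+\bigl(x-\tfrac9{10}\bigr)(2-x^2)\ge0,
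\]
and $v$ is a tube of order $2$ on $[0,\frac3{20}]$.
\end{example}

The following lemma contains the main estimate of the article.

\begin{lemma}[Thin tubes]\label{lem:exists}
Let $y:[t_0,\tau]\to\R^n$ solve $x'=f(x)$, and let $\eps>0$. There is a tube $v$ on $[t_0,\tau]$, of some order, such that $v(y(t_0),t_0)>0$ and
\[
\norm{x-y(t)}\le\eps\qquad\text{whenever } t\in[t_0,\tau]\text{ and }v(x,t)\ge0 .
\]
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant of $f$ on a ball that contains all points within distance $\eps$ of $y([t_0,\tau])$. Put $H=1+\tau-t_0$, choose an integer $N\ge(2L+1)H$, and define
\[
r(t)=\frac\eps2\Bigl(\frac{1+t-t_0}{H}\Bigr)^{N},\qquad\delta=r(t_0)>0 .
\]
On $[t_0,\tau]$ this polynomial satisfies $\delta\le r\le\eps/2$ and $r'=Nr/(1+t-t_0)\ge(2L+1)r$.

By the Weierstrass theorem there is $q\in\R[t]^n$ with $\norm{q(t)-f(y(t))}\le\delta/H$ on $[t_0,\tau]$. Let $p(t)=y(t_0)+\int_{t_0}^tq(s)\,ds$. Since $y(t)=y(t_0)+\int_{t_0}^tf(y(s))\,ds$, both $\norm{p-y}$ and $\norm{p'-f(y)}$ are at most $\delta$, and hence at most $r$, on $[t_0,\tau]$. Define
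\[
v(x,t)=r(t)^2-\norm{x-p(t)}^2 .
\]
Then $v(y(t_0),t_0)=\delta^2>0$. Now let $t\in[t_0,\tau]$ and $v(x,t)\ge0$, that is, $\norm{x-p}\le r$. Then $\norm{x-y}\le2r\le\eps$, so $x$ lies in the chosen ball, and
\[
\norm{f(x)-p'}\le\norm{f(x)-f(y)}+\norm{f(y)-p'}\le2Lr+r\le r' .
\]
The Cauchy--Schwarz inequality gives
\[
\dot v=2rr'-2(x-p)\cdot(f(x)-p')\ge2rr'-2rr'=0 .
\]
Thus $v$ is a tube of order $k$ as soon as $k$ bounds both $\deg v$ and $\norm x^2$ on the ball.
\end{proof}

\subsection{Provable Tubes}

Let $v_k(c,x,t)$ be the general polynomial of total degree at most $k$ in $(x,t)$, with a vector $c$ of fresh variables as its coefficients. Both $v_k$ and $\dot v_k$ are \dL{} terms. Being a tube is therefore expressed by the \folr{} formula
\[
\Tube_k(c,\tau)\;\equiv\;t_0\le\tau\land\forall x\,\forall t\,\bigl(t_0\le t\le\tau\land v_k\ge0\to\dot v_k\ge0\land\norm x^2\le k\bigr),
\]
where $\tau$ is a fresh variable or a rational constant. Neither $x$ nor $t$ is free in this formula, so it remains available as an assumption along $\alpha$.

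\begin{lemma}[Provable tubes]\label{lem:prov}
Let $\Delta$ be a finite set of \folr{} formulas that contains $\Tube_k(c,\tau)$ and in which neither $x$ nor $t$ is free. Let $\Gamma$ consist of $\Delta$, $t=t_0$ and $v_k>0$.
\begin{enumerate}
\item[(a)] If $P$ is a \folr{} formula and the sequent $\Delta,\ t_0\le t\le\tau,\ v_k>0\vdash P$ is valid, then $\Gamma\vdash\dbox{t\le\tau}{P}$ is derivable.
\item[(b)] The sequent $\Gamma\vdash\ddia{t\le\tau}{t=\tau}$ is derivable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $D\equiv t\le\tau\land t-t_0\ge0$. In the following derivation all arithmetic premises close by $\R$.
\[
\begin{array}{lll}
1.&\Gamma\vdash\dbox{t\le\tau}{t-t_0\ge0}&\text{\rn{dI}, since $t=t_0$ and $\dot t=1$}\\[2pt]
2.&\Gamma\vdash\dbox{D\land v_k\ge0}{v_k>0}&\text{\rn{dI}, since $\Delta,D,v_k\ge0\vdash\dot v_k\ge0$}\\[2pt]
3.&\Gamma\vdash\dbox{D}{v_k>0}&\text{\rn{Enc} with line 2, since $\Gamma\vdash v_k\ge0$}\\[2pt]
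4.&\Gamma\vdash\dbox{D\land v_k>0}{P}&\text{\rn{dW} and the hypothesis on $P$}\\[2pt]
5.&\Gamma\vdash\dbox{t\le\tau}{P}&\text{\rn{dC} twice, with lines 1, 3 and 4}
\end{array}
\]
(b) Part (a) gives $\Gamma\vdash\dbox{t\le\tau}{\norm x^2\le k}$. Since $\Gamma$ implies $t\le\tau$, axiom \rn{Sol} and $\R$ give $\Gamma\vdash\langle t'=1\mathbin{\&}t\le\tau\rangle\,t=\tau$. Axiom \rd{BDG} combines these two sequents into the claim.
\end{proof}

\section{Completeness on Compact Time Horizons}

This section first shows that a property is provable once tubes witness it near each initial value. The completeness theorems then follow by choosing the width of the tube.

\subsection{Local Certificates}

\begin{definition}[Certificate formula]
Let $P(x_0,x,t)$ and $Q(t)$ be \folr{} formulas. The $k$-th \emph{certificate formula} of $M\equiv\dbox{t\le T}{P}$ is
\[
\begin{aligned}
W_k(x_0)\equiv\exists c\,\bigl(&\Tube_k(c,T)\land v_k(c,x_0,t_0)>0\\
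&\land\forall x\,\forall t\,(t_0\le t\le T\land v_k(c,x,t)>0\to P(x_0,x,t))\bigr),
\end{aligned}
\]
and that of $M\equiv\ddia{Q}{P}$ is
\[
\begin{aligned}
W_k(x_0)\equiv\exists c\,\exists\tau\,\bigl(&\Tube_k(c,\tau)\land v_k(c,x_0,t_0)>0\\
&\land\forall t\,(t_0\le t\le\tau\to Q(t))\land\forall x\,(v_k(c,x,\tau)>0\to P(x_0,x,\tau))\bigr).
\end{aligned}
\]
In either case, $M$ is \emph{locally certified} if for every $a\in\eval C$ there are an open neighbourhood $U$ of $a$ and a number $k$ such that $W_k(b)$ is true for all $b\in U\cap\eval C$.
\end{definition}

\begin{proposition}[Local certificates suffice]\label{prop}
Let $M$ be of either form, and let $\sigma_k$ be the \folr{} sentence $\forall x_0\,(C(x_0)\to W_k(x_0))$.
\begin{enumerate}
\item[(a)] From any true $\sigma_k$ one can compute a proof of $C(x)\land x=x_0\land t=t_0\to M$. If $x_0$ is not free in $P$, the conjunct $x=x_0$ may be omitted.
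\item[(b)] If $M$ is locally certified, then $\sigma_k$ is true for all sufficiently large $k$.
\end{enumerate}
For locally certified $M$, a proof is therefore found by deciding $\sigma_0,\sigma_1,\dots$ until one is true.
\end{proposition}

\begin{proof}
(a) Assume $C(x)$, $x=x_0$ and $t=t_0$. Since $\sigma_k$ is true, rule $\R$ proves $W_k(x_0)$. Cut it in and eliminate its leading existential quantifiers with fresh variables. Let $\Delta$ be the set of its conjuncts. Neither $x$ nor $t$ is free in $\Delta$, and the two equations give $v_k(c,x,t)>0$. So the assumptions $\Gamma$ of Lemma~\ref{lem:prov} are available.

If $M$ is a box formula, it follows from Lemma~\ref{lem:prov}(a) with $\tau=T$. If $M$ is a diamond formula, the two parts of Lemma~\ref{lem:prov} give
\[
\dbox{t\le\tau}{(t=\tau\to P)},\qquad\dbox{t\le\tau}{Q},\qquad\ddia{t\le\tau}{t=\tau}.
\]
By \rd{K}, the first and third give $\ddia{t\le\tau}{P}$. By \rd{DR}, this and the second give $M$. If $x_0$ is not free in $P$, the assumption $x=x_0$ is obtained by cutting in $\exists x_0\,(x=x_0)$.

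(b) Finitely many of the neighbourhoods cover the compact set $\eval C$. Since $W_k$ implies $W_{k+1}$, the sentence $\sigma_k$ is true once $k$ is at least the largest of the corresponding orders.
\end{proof}

\subsection{Error Bounds}

\begin{theorem}[Completeness for convergence]\label{thm:conv}
Suppose that the flow is well-defined, and let $\eps>0$ be rational. If $g$ is definable and $d=\sup_{\eval C\times[t_0,T]}\norm{g-\varphi}<\eps$, then \dL{} proves
\begin{equation}\label{eq:conv}
C(x)\land x=x_0\land t=t_0\to\dbox{t\le T}{\norm{x-g(x_0,t)}^2<\eps^2}.
\end{equation}
In particular, if definable functions $g_j$ converge uniformly to $\varphi$, then \eqref{eq:conv} is provable with $g=g_j$ for all sufficiently large $j$. Such a $j$ and its proof can be computed from the IVP, $\eps$ and the sequence of defining formulas.
\end{theorem}

\begin{proof}
Choose $\eta>0$ with $2\eta+d<\eps$. Fix $a\in\eval C$, and let $v$ be a tube given by Lemma~\ref{lem:exists} for $\varphi(a,\cdot)$ on $[t_0,T]$ and the accuracy $\eta$. Let $k$ be its order and $U\ni a$ its slice at time $t_0$.

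Let $b\in U\cap\eval C$ and $t\in[t_0,T]$. Lemma~\ref{lem:prov}(a) with $P\equiv v_k>0$, together with soundness, shows that $v(\varphi(b,t),t)>0$. So $\varphi(b,t)$ is within $\eta$ of $\varphi(a,t)$, as is every $x$ with $v(x,t)>0$. For each such $x$,
\[
\norm{x-g(b,t)}\le\norm{x-\varphi(b,t)}+d\le2\eta+d<\eps .
\]
Hence the coefficients of $v$ witness $W_k(b)$. The box formula in \eqref{eq:conv} is thus locally certified, and Proposition~\ref{prop} applies.

To compute $j$, decide at stage $k$ the sentences $\sigma_k$ that belong to $g_0,\dots,g_k$, and stop when one is true. This happens by Proposition~\ref{prop}(b), because some $g_j$ has uniform error below $\eps$. Proposition~\ref{prop}(a) then supplies the proof.
\end{proof}

\begin{corollary}[Provable Weierstrass approximation]\label{cor:sw}
If the flow is well-defined, then for each $m\in\N$ one can compute $g\in\Q[x_0,t]^n$ and a proof of \eqref{eq:conv} with $\eps=2^{-m}$.
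\end{corollary}

\begin{proof}
The flow is continuous on the compact set $\eval C\times[t_0,T]$, so some polynomial with rational coefficients has uniform error below $2^{-m}$. The preceding search therefore stops when it is applied to an enumeration of $\Q[x_0,t]^n$.
\end{proof}

\subsection{Safety, Liveness and Existence}

\begin{theorem}[Completeness for open safety]\label{thm:safe}
Let $\eval O$ be open, and suppose that $\eval O$ is bounded or that the flow is well-defined. Then \eqref{eq:safe} is provable if and only if it is valid, and in that case a proof can be computed.
\end{theorem}

\begin{proof}
Provable formulas are valid by soundness. Conversely, let \eqref{eq:safe} be valid and fix $a\in\eval C$. The solution $y=\varphi(a,\cdot)$ stays in $\eval O$ for as long as it exists within $[t_0,T]$. If $\eval O$ is bounded, it cannot blow up there. So under either hypothesis it exists on all of $[t_0,T]$.

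The compact set $y([t_0,T])$ lies in the open set $\eval O$, and hence so do all points within some distance $\eps>0$ of it. Lemma~\ref{lem:exists} gives a tube on $[t_0,T]$, of some order $k$, all of whose slices lie in $\eval O$. This tube witnesses $W_k(b)$ for every $b$ in its initial slice, which is an open neighbourhood of $a$. Proposition~\ref{prop} applies.
\end{proof}

Liveness and existence are instances of a single statement.

\begin{theorem}[Completeness for open liveness and existence]\label{thm:live}
Let $Q(t)$ and $P(x,t)$ be \folr{} formulas such that $\{x:P(x,s)\}$ is open for every $s\in\R$. Then
\[
C(x)\land t=t_0\to\ddia{Q}{P}
\]
is provable if and only if it is valid, and in that case a proof can be computed. In particular, this holds for \eqref{eq:live} and \eqref{eq:exist}.
\end{theorem}

\begin{proof}
One direction is soundness. For the other, let the formula be valid and fix $a\in\eval C$. There is a solution $y:[t_0,\tau]\to\R^n$ with $y(t_0)=a$ such that $Q$ holds on $[t_0,\tau]$ and $P(y(\tau),\tau)$ is true. By openness, $P(x,\tau)$ is true for all $x$ within some distance $\eps>0$ of $y(\tau)$. Lemma~\ref{lem:exists} gives a tube on $[t_0,\tau]$, of some order $k$, whose slice at time $\tau$ consists of such points. This tube and $\tau$ witness $W_k(b)$ for every $b$ in the initial slice, which is an open neighbourhood of $a$. Proposition~\ref{prop} applies.

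For \eqref{eq:live}, take $Q\equiv t\le T$ and $P\equiv O(x)$. For \eqref{eq:exist}, take $Q\equiv\mathit{true}$ and $P\equiv t\ge T$. In the latter case each set $\{x:P(x,s)\}$ is $\emptyset$ or $\R^n$, and so is open.
\end{proof}

\begin{example}
Consider $x'=x^2$ with $\eval C=[1,2]$ and the horizon $[0,1]$. Every solution $a/(1-at)$ blows up by time $1$, so the flow is not well-defined. Each solution enters the set $x>3$ before it blows up. Theorem~\ref{thm:live} therefore shows that \dL{} proves
\[
1\le x\le2\land t=0\to\langle x'=x^2,t'=1\mathbin{\&}t\le1\rangle\,x>3 .
\]
\end{example}

\section{Conclusion}

Completeness for open properties of compact IVPs reduces to one estimate around a single solution, one five-line derivation, and compactness of the initial set. The number of differential proof steps is bounded independently of the equation, the horizon and the accuracy. The dependence on these data is carried by the degree $k$ and by real arithmetic.

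The sentences $\sigma_k$ have many quantified variables, and no claim of practical efficiency is made. Lemma~\ref{lem:prov} applies equally to concrete coefficients supplied by a numerical solver. It would be useful to know how many tubes of low degree are needed to cover a given problem in this way.

\appendix
\section{\dL{} Axiomatization}\label{app}

The following axioms and rules belong to, or are derived in, the calculus of \cite{P12,P17,PT20,TP21}. They are stated in the instances needed here. The symbol $e$ is a term, $P,Q,R$ are \folr{} formulas, and ${\succcurlyeq}$ is either $\ge$ or $>$. The set $\Gamma_0$ consists of the formulas of $\Gamma$ in which neither $x$ nor $t$ is free. Keeping these constant assumptions is justified by the vacuity axiom \rn{V} \cite[Appendix~A.2]{PT20}.
\[
\rn{dI}\ \ \frac{\Gamma\vdash e\succcurlyeq0\qquad\Gamma_0,Q\vdash\dot e\ge0}{\Gamma\vdash\dbox{Q}{e\succcurlyeq0}}
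\qquad\qquad
\rn{dW}\ \ \frac{\Gamma_0,Q\vdash P}{\Gamma\vdash\dbox{Q}{P}}
\]
\[
\rn{dC}\ \ \frac{\Gamma\vdash\dbox{Q}{R}\qquad\Gamma\vdash\dbox{Q\land R}{P}}{\Gamma\vdash\dbox{Q}{P}}
\]
\[
\rn{Enc}\ \ \frac{\Gamma\vdash e\ge0\qquad\Gamma\vdash\dbox{Q\land e\ge0}{e>0}}{\Gamma\vdash\dbox{Q}{e>0}}
\]
\[
\begin{array}{ll}
\rd{K}&\dbox{Q}{(R\to P)}\to\bigl(\ddia{Q}{R}\to\ddia{Q}{P}\bigr)\\[5pt]
\rd{DR}&\dbox{R}{Q}\to\bigl(\ddia{R}{P}\to\ddia{Q}{P}\bigr)\\[5pt]
\rd{BDG}&\dbox{Q(t)}{\norm x^2\le e(t)}\to\bigl(\langle t'=1\mathbin{\&}Q(t)\rangle P(t)\to\ddia{Q(t)}{P(t)}\bigr)\\[5pt]
\rn{Sol}&\langle t'=1\mathbin{\&}Q(t)\rangle P(t)\leftrightarrow\exists s{\ge}0\,\bigl(P(t+s)\land\forall u\,(0\le u\le s\to Q(t+u))\bigr)
\end{array}
\]
In the last two axioms, $x$ is not free in $e(t)$, $P(t)$ or $Q(t)$. Rule \rn{dI} is the differential induction rule for inequalities in \cite{PT20}. Axiom \rn{Sol} is the solution axiom for a clock. It results from removing the domain constraint with the axiom $[\&]$ of \cite{P12} and solving $t'=\pm1$. The other six principles, as well as $[\&]$ and the solution axiom, are also recorded as background in \cite[Appendix~A]{PQ}.

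\end{document}
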